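\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\KE}{\mathrm{KE}}
\newcommand{\NK}{\mathrm{NK}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\LB}{[\![}
\newcommand{\RB}{]\!]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
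\numberwithin{equation}{section}

\title{Calibrated $3$-folds and Cross Products in Twistor Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The twistor space $Z^{4n+2}$ of a positive quaternionic-K\"ahler manifold $Q^{4n}$ carries a canonical semi-calibration $\re(\gamma)$. Aslan, Karigiannis and Madnick classified the compact $\re(\gamma)$-calibrated $3$-folds that are isotropic for the K\"ahler-Einstein form. We remove both hypotheses. Every calibrated $3$-fold is either part of a circle bundle over a totally-complex surface, or a Lagrangian in the twistor space of a totally geodesic quaternionic $4$-fold. If $Q$ is complete, the latter twistor space is $\CP^3$ or the flag manifold. The dichotomy extends to calibrated integral cycles.

More generally, we classify the submanifolds of any dimension $d\geq3$ whose tangent spaces are closed under the cross product of $\re(\gamma)$. We also show that nearly-K\"ahler isotropy implies K\"ahler-Einstein isotropy when $d>n+2$, and that this bound is sharp for every $n$.
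\end{abstract}

\tableofcontents

\section{Introduction}

The twistor space $\tau\colon Z^{4n+2}\to Q^{4n}$ of a quaternionic-K\"ahler manifold of positive scalar curvature has a horizontal-vertical splitting $TZ=\sH\oplus\sV$. It also has a distinguished complex $3$-form $\gamma$, first observed by Alexandrov \cite{Alexandrov}. For each $t>0$, these give a metric, a compatible $2$-form, and a real $3$-form:
\[
g(t)=t^2g_\sH+g_\sV,\qquad \omega(t)=t^2\omega_\sH-\omega_\sV,\qquad \varphi_t=t^2\,\re(\gamma).
\]
The metric $g(1)$ is K\"ahler-Einstein, with K\"ahler form $\omega_\KE=\omega_\sH+\omega_\sV$. The pair $(g_\NK,\omega_\NK)=(g(\sqrt2),\omega(\sqrt2))$ is nearly-K\"ahler.

Aslan--Karigiannis--Madnick \cite[Theorem 1.1]{AKM} proved that $\re(\gamma)$ has comass one for $g(1)$, and hence that $\varphi_t$ has comass one for $g(t)$. They also determined the calibrated $3$-folds that are \emph{compact, embedded, and $\omega_\KE$-isotropic}. These are the circle bundles
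\[
\cL(U)=\{z\in Z|_U\colon z(TU)\perp TU\}
\]
over totally-complex surfaces $U\subset Q$, a construction that goes back to Ejiri--Tsukada \cite{ET}.

The isotropy hypothesis is a real restriction. When $n=1$, the $\varphi_t$-calibrated $3$-folds are the $\omega(t)$-Lagrangians, and many of these are not $\omega_\KE$-isotropic; see \cite{Aslan}. Such examples reappear for $n\geq2$ inside the twistor space $Z(N)=Z|_N$ of any quaternionic submanifold $N^4\subset Q$. Our main result says that nothing else occurs.

\begin{thm}\label{thm:main}
Let $Q^{4n}$ be a quaternionic-K\"ahler manifold of positive scalar curvature, not necessarily complete, and let $t>0$. Let $\Sigma^3$ be a connected, immersed, $\varphi_t$-calibrated $3$-fold in $Z$. Then exactly one of the following holds.
\begin{enumerate}[(a)]
\item $\Sigma$ is $\omega_\KE$-isotropic, and is an open part of $\cL(U)$ for a totally-complex surface $U$. If $\Sigma$ is compact, then $U$ may be taken compact, and $\Sigma$ is a finite cover of $\cL(U)$.
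\item $\omega_\KE|_\Sigma$ is nonzero on a dense open set, and $\Sigma$ is an $\omega(t)$-Lagrangian in the $6$-manifold $Z(N)$ for a totally geodesic quaternionic $4$-fold $N$ in $Q$. If $Q$ is complete, then $N$ may be taken to be $S^4$ or $\CP^2$, so that $Z(N)$ is $\CP^3$ or $\mathrm{SU}(3)/T^2$.
\end{enumerate}
Conversely, every such $\cL(U)$, and every $\omega(t)$-Lagrangian in such a $Z(N)$, is $\varphi_t$-calibrated for a unique orientation.
\end{thm}

For example, a calibrated $3$-fold in $\CP^{2n+1}$ that lies in no linear $\CP^3$ is automatically $\omega_\KE$-isotropic. We do not enumerate the Lagrangians in dimension six, which locally form an infinite-dimensional family (Remark \ref{rmk:CK}).

Smoothness can be dropped as well. Given a compact horizontal complex curve $S\subset(Z,J_\KE)$, possibly singular, let $\cE(S)\subset Z$ be the union of the equators of the points of $S$, each taken in its own twistor sphere. Over the smooth part of $S$, this is the circle bundle $\cL(\tau(S))$.

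\begin{thm}\label{thm:cycles}
Let $T$ be a $\varphi_t$-calibrated integral cycle with compact support in $Z$. Then the regular set of $T$ has finitely many components $\Sigma_1,\dots,\Sigma_s$, each $\LB\Sigma_a\RB$ is a cycle, and $T=\sum m_a\LB\Sigma_a\RB$ for positive integers $m_a$. For each $a$, either
\begin{enumerate}[(a)]
\item the closure of $\Sigma_a$ is $\cE(S)$ for a compact horizontal complex curve $S\subset Z$; or
\item $\Sigma_a$ is as in Theorem \ref{thm:main}(b).
\end{enumerate}
Conversely, every $\cE(S)$ is the support of a $\varphi_t$-calibrated integral cycle.
\end{thm}

Theorem \ref{thm:main} is the $3$-dimensional case of a statement valid in all dimensions. Define a cross product on $TZ$ by $g(t)(X\times_tY,\cdot)=\varphi_t(X,Y,\cdot)$, and call a submanifold \emph{$\times_t$-invariant} if its tangent spaces are closed under $\times_t$. Both $\varphi_t$-calibrated $3$-folds and $\omega(t)$-Lagrangians have this property.

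\begin{thm}\label{thm:all}
A connected immersed submanifold $\Sigma^d$ of $Z$ with $d\geq3$ is $\times_t$-invariant if and only if it appears in the following table.
\[
\begin{tabular}{|c|c|l|}\hline
Type & $d$ & Submanifold $\Sigma$\\ \hline\hline
I & $\leq 2n$ & Horizontal\\ \hline
II & $2k+1$ & Open part of $\cL(U)$, with $U^{2k}$ totally-complex\\ \hline
III & $4m+2$ & Open part of $Z(N)$, with $N^{4m}$ quaternionic\\ \hline
IV & $3$ & $\omega(t)$-Lagrangian in $Z(N)$, with $N^4$ quaternionic and $\omega_\KE|_\Sigma\not\equiv0$\\ \hline
\end{tabular}
\]
\end{thm}

This gives a new characterization of complex isotropic cones, complementing \cite[Theorem 1.3]{AKM}; see Corollary \ref{cor:cones}.

Finally, extending a theorem of Storm \cite{Storm}, it is shown in \cite[Theorem 1.2]{AKM} that compact submanifolds that are Lagrangian for both $\omega_\KE$ and $\omega_\NK$ have the form $\cL(U)$. For $n\geq2$ the first of these conditions follows from the second, by a splitting theorem of Sch\"afer--Smoczyk \cite[Theorem B]{SS}. We show that this implication holds far below the Lagrangian dimension $2n+1$, and find where it stops.

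\begin{thm}\label{thm:threshold}
Let $n\geq1$ and $t>0$.
\begin{enumerate}[(a)]
\item Every $\omega(t)$-isotropic submanifold of $Z^{4n+2}$ of dimension $d>n+2$ is $\omega_\KE$-isotropic.
\item For each $3\leq d\leq n+2$, there is a compact embedded $\omega(t)$-isotropic $d$-fold in $\CP^{2n+1}$ on which $\omega_\KE$ vanishes nowhere.
\end{enumerate}
\end{thm}

The main step toward Theorem \ref{thm:main} is to produce $N$ in a manifold $Q$ that need not be symmetric. We show that if the tangent spaces of a $3$-fold in $Q$ lie in quaternionic lines, then these lines are parallel and are preserved by every covariant derivative of the curvature. The first assertion is a variant of Gray's argument that quaternionic submanifolds are totally geodesic \cite{Gray}. A related extension theorem, for real analytic CR quaternionic maps, is due to Marchiafava--Pantilie \cite{MP}. Dimension six is also exceptional in Ferreira's recent study of totally geodesic submanifolds of two families of homogeneous twistor spaces \cite{Ferreira}.

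\subsection{Organization and Conventions}

In \S\ref{sec:twistor}, we recall the structure equations of $Z$ and classify the $\times_t$-invariant subspaces of $T_zZ$. The result on $3$-folds in $Q$ is proved in \S\ref{sec:QK}. In \S\ref{sec:class}, we prove Theorems \ref{thm:main} and \ref{thm:all}, and give applications to minimality, Lagrangians, and cones. Theorems \ref{thm:cycles} and \ref{thm:threshold} are proved in \S\ref{sec:cycles} and \S\ref{sec:isotropic}. Appendix \ref{app} contains the facts about analytic manifolds that we need.

\medskip
\noindent\textbf{Notation and conventions.}
\begin{itemize}\setlength\itemsep{0mm}
\item The metric $g_Q$ has scalar curvature $16n(n+2)$. Since completeness is not assumed, $Q$ may be the smooth part of an orbifold, which is the setting of \cite{AKM}.
\item Submanifolds are connected and immersed, and need not be orientable. We say that $\Sigma$ \emph{lies in} a submanifold $Y$ if its immersion factors through $Y$. It is an \emph{open part} of $Y$ if the resulting map $\Sigma\to Y$ is a local diffeomorphism.
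\item Einstein metrics are real analytic \cite[Theorem 5.26]{Besse}. Hence $Q$, $Z$, and their structure tensors are real analytic.
\item Throughout, $t>0$ is fixed, and we write $\times$ for $\times_t$.
\end{itemize}

\section{Twistor Spaces and Their Cross Products}\label{sec:twistor}

In this section, we fix notation and then work out the linear algebra of the cross product. The material of \S\ref{sub:structure} is standard; see \cite[\S3--\S5]{AKM} and \cite{BG,Salamon}.

\subsection{The Structure Equations}\label{sub:structure}

Let $E\subset\mathrm{End}(TQ)$ be the parallel rank $3$ bundle defining the quaternionic structure, so that $Z=\{j\in E\colon j^2=-1\}$. Let $h\colon M^{4n+3}\to Q$ be the bundle of \emph{admissible frames}, that is, of triples $(j_1,j_2,j_3)$ in a fiber of $Z$ with $j_1j_2=j_3$. Let $p_a\colon M\to Z$ send a frame to $j_a$. Define $2$-forms $\kappa_a=g_Q(j_ah_*\cdot,h_*\cdot)$ on $M$, and $1$-forms $\alpha_a$ by
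\begin{equation}\label{eq:nablaj}
\nabla j_1=2(\alpha_2\otimes j_3-\alpha_3\otimes j_2)
\end{equation}
and its cyclic permutations. Then, again cyclically,
\begin{equation}\label{eq:structure}
d\alpha_1=2(\alpha_2\wedge\alpha_3+\kappa_1),\qquad d\kappa_1=2(\alpha_2\wedge\kappa_3-\alpha_3\wedge\kappa_2).
\end{equation}
The metric $g_M=\sum\alpha_a^2+h^*g_Q$ is $3$-Sasakian, with Reeb fields $A_a$ dual to $\alpha_a$. The cone $\R^+\times M$ is hyperk\"ahler, with complex structures $I_a$ and K\"ahler forms $\frac12d(r^2\alpha_a)$.

On $Z$ we have $g_\sH=\tau^*g_Q$. The tensors $g_\sV,\omega_\sV,\omega_\sH,\gamma,\xi$ are those whose pullbacks by $p_1$ are, respectively,
\[
\alpha_2^2+\alpha_3^2,\qquad \alpha_2\wedge\alpha_3,\qquad \kappa_1,\qquad(\alpha_2-i\alpha_3)\wedge(\kappa_2+i\kappa_3),\qquad\kappa_2^2+\kappa_3^2 .
\]
From \eqref{eq:structure} we get
\begin{equation}\label{eq:d}
d\omega(t)=2(1+t^2)\,\im(\gamma),\qquad d\,\re(\gamma)=2\xi-4\,\omega_\sH\wedge\omega_\sV .
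\end{equation}
We also record that
\begin{equation}\label{eq:omegas}
\omega(t)=t^2\omega_\KE-(1+t^2)\,\omega_\sV .
\end{equation}

Now fix $z\in Z$ and an admissible frame $(z,j_2,j_3)$. Via $\tau_*$, the frame defines complex structures $J_1,J_2,J_3$ on $\sH=\sH_z$, and we put $\beta_a=g(t)(J_a\cdot,\cdot)$. The vectors $f_a=(p_1)_*A_a$, for $a=2,3$, form an orthonormal basis of $\sV=\sV_z$, with dual basis $\mu_2,\mu_3$. In these terms,
\begin{equation}\label{eq:model}
\varphi_t=\mu_2\wedge\beta_2+\mu_3\wedge\beta_3,\qquad t^2\im(\gamma)=\mu_2\wedge\beta_3-\mu_3\wedge\beta_2,\qquad\omega(t)=\beta_1-\mu_2\wedge\mu_3 .
\end{equation}
The form $\gamma$ has type $(3,0)$ for the almost-complex structure $J_-$ defined by $\omega(t)=g(t)(J_-\cdot,\cdot)$. If $\Lambda\subset\sH$ is a quaternionic line, then $(g(t),\omega(t),t^2\gamma)$ restricts to a standard $\mathrm{SU}(3)$-structure on $\Lambda\oplus\sV$.

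For $v=v_2f_2+v_3f_3$, let $J_v=v_2J_2+v_3J_3$. For $v,v'\in\sV$ and $X,Y\in\sH$, equation \eqref{eq:model} gives
\begin{equation}\label{eq:cross}
v\times v'=0,\qquad v\times X=J_vX,\qquad X\times Y=\beta_2(X,Y)f_2+\beta_3(X,Y)f_3 .
\end{equation}
By \eqref{eq:nablaj}, the identification $\sV_z\simeq z^\perp\subset E_{\tau(z)}$ sends $f_2$ to $2j_3$ and $f_3$ to $-2j_2$. Thus, as elements of $E_{\tau(z)}$,
\begin{equation}\label{eq:pole}
J_v\perp z\qquad\text{and}\qquad J_v\perp v .
\end{equation}

\subsection{Invariant Subspaces}

We call $W\subset T_zZ$ \emph{invariant} if $W\times W\subset W$. A $3$-plane $W$ is invariant if and only if $\varphi_t(W,W,W^\perp)=0$, which says that $W$ is a critical point of $\varphi_t$ on the Grassmannian. In particular, calibrated $3$-planes are invariant.

\begin{prop}\label{prop:linear}
Let $W\subset T_zZ$ have dimension at least $3$, and put $K=W\cap\sH$. Then $W$ is invariant if and only if it has one of the following types.
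\begin{enumerate}[(I)]
\item $W=K$, and $\beta_2|_K=\beta_3|_K=0$.
\item $W=\R v\oplus K$ for a unit vector $v\in\sV$, where $J_vK=K$ and $JK\perp K$ for every $J\in\spn(J_1,J_2,J_3)$ orthogonal to $J_v$.
\item $W=\sV\oplus K$, where $K$ is a quaternionic subspace.
\item $W$ is a $3$-plane with $W\cap\sV=0$ that is $\varphi_t$-calibrated for one of its orientations.
\end{enumerate}
In type IV, we have $\omega_\sV|_W\neq0$ and $W\subset\Lambda\oplus\sV$ for a quaternionic line $\Lambda\subset\sH$.
\end{prop}

\begin{proof}
Each type is invariant, by \eqref{eq:cross} and the preceding paragraph. Conversely, let $W$ be invariant. If $W\subset\sH$, then $W\times W\subset W\cap\sV=0$, so $W$ has type I. If $\sV\subset W$, then $J_2$ and $J_3$ preserve $K$, so $W$ has type III. Assume from now on that neither inclusion holds.

Since $\dim W\geq3$, we have $K\neq0$. For a unit vector $e\in K$, put
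\[
C_e=e\times(\cdot),\qquad P_e=\spn(f_2,f_3,J_2e,J_3e).
\]
For $a=2,3$, we have $C_ef_a=-J_ae$ and $C_eJ_ae=f_a$, while $C_e$ vanishes on $P_e^\perp\subset\sH$. Thus $C_e$ is an orthogonal complex structure on $P_e$, and $-C_e^2$ is the orthogonal projection onto $P_e$. Since $C_e$ preserves $W$, it follows that
\begin{equation}\label{eq:split}
W=(W\cap P_e)\oplus(W\cap P_e^\perp),\qquad W\cap P_e^\perp\subset K .
\end{equation}
By our assumption, the $C_e$-invariant space $W\cap P_e$ is neither $0$ nor $P_e$. It is therefore a $2$-plane.

Suppose that $W\cap\sV=\R v$ for a unit vector $v$. After rotating $(j_2,j_3)$, we may take $v=f_2$. Then $W\cap P_e=\spn(f_2,J_2e)$, so \eqref{eq:split} gives $W=\R f_2\oplus K$. From $f_2\times K\subset W$ we get $J_2K=K$, and from $K\times K\subset\R f_2$ we get $J_3K\perp K$. Since $J_1K=J_3J_2K=J_3K$, the space $W$ has type II.

Suppose instead that $W\cap\sV=0$. Then $K\times K=0$, so $K=W\cap P_e^\perp$. Hence $\Pi=W\cap P_e$ is the orthogonal complement of $K$ in $W$, and does not depend on $e$. As $\Pi$ meets both $\sH$ and $\sV$ trivially, it projects isomorphically onto $\sV$ and onto $\spn(J_2e,J_3e)$. The first fact gives $\omega_\sV|_W\neq0$. The second shows that $\spn(J_2e,J_3e)$ is independent of $e$, so that $K\subset\spn(e,J_1e)$.

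If $J_1e\in K$, then $C_e$ and $C_{J_1e}$ are orthogonal complex structures on the $2$-plane $\Pi$, and so agree there up to sign. Then $C_{e'}|_\Pi=0$ for one of the unit vectors $e'=(e\pm J_1e)/\sqrt2\in K$, which is impossible. Therefore $K=\R e$. For a unit vector $u\in\Pi$, the triple $(e,u,e\times u)$ is an orthonormal basis of $W$ on which $\varphi_t$ equals $1$. So $W$ has type IV, and we may take $\Lambda$ to be the quaternionic line through $e$.
\end{proof}

For $3$-planes, this recovers the following facts from \cite[\S4.3]{AKM}.

\begin{cor}\label{cor:planes}
Let $W$ be a $\varphi_t$-calibrated $3$-plane. Then $W$ is an $\omega(t)$-Lagrangian subspace of $\Lambda\oplus\sV$ for a unique quaternionic line $\Lambda\subset\sH$. It has type II if $\omega_\KE|_W=0$, and type IV otherwise.
\end{cor}

\begin{proof}
The plane $W$ has type II or IV, and in both cases its horizontal projection spans a quaternionic line $\Lambda$. It is special Lagrangian in $\Lambda\oplus\sV$, hence Lagrangian \cite{HL}. By \eqref{eq:omegas}, $\omega_\KE|_W=0$ if and only if $\omega_\sV|_W=0$, which holds in type II and fails in type IV.
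\end{proof}

\begin{rmk}
Types I--III do not depend on $t$, but type IV does: by \eqref{eq:omegas}, such a plane is $\omega(t')$-isotropic only for $t'=t$. The statement in \cite[\S4.3]{AKM} that calibrated planes are $\omega_\NK$-isotropic should therefore be read with $t=\sqrt2$. This is one reason to treat all $t$ at once.
\end{rmk}

\subsection{Lifts of Submanifolds of $Q$}

A submanifold $N$ of $Q$ is \emph{quaternionic} if $E$ preserves $TN$. It is then totally geodesic \cite{Gray}, and we write $Z(N)=Z|_N$.

\begin{defn}\label{def:TC}
A submanifold $U^{2k}$ of $Q$ is \emph{totally-complex} if there is a parallel line bundle $\ell\subset E|_U$ such that $\ell$ preserves $TU$ and $j(TU)\perp TU$ for all $j\perp\ell$. Its \emph{circle bundle lift} is $\cL(U)=\{z\in Z|_U\colon z\perp\ell\}$.
\end{defn}

For $k\geq2$, parallelism follows from the other conditions \cite{AM}. For $k=1$ it has to be imposed for every $n$, since any surface in $\HP^1\subset\HP^n$ satisfies the other conditions. For $k=n=1$, the definition says that $U$ is superminimal. We allow $\ell$ to be non-trivial.

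If $i$ is a local unit section of $\ell$, then the second fundamental form of $U$ satisfies $\mathrm{II}(X,iY)=i\,\mathrm{II}(X,Y)$. Hence $U$ is minimal, and so is real analytic \cite{Morrey}. The next result extends the arguments of \cite[\S5.2]{AKM} to submanifolds that need not be compact or embedded.

\begin{prop}\label{prop:lifts}
Let $\Sigma$ be a submanifold of $Z$ of dimension at least $3$.
\begin{enumerate}[(a)]
\item All tangent spaces of $\Sigma$ have type II if and only if $\Sigma$ is an open part of $\cL(U)$ for a totally-complex $U$. If $\Sigma$ is compact, then $U$ may be taken compact, and $\Sigma\to\cL(U)$ is a finite cover.
\item All tangent spaces of $\Sigma$ have type III if and only if $\Sigma$ is an open part of $Z(N)$ for a quaternionic $N$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $U$ be totally-complex. As $\ell$ is parallel, $T_z\cL(U)=\R v\oplus K$, where $K$ is the horizontal lift of $TU$ and $v$ is a unit tangent to the circle fiber. By \eqref{eq:pole}, $J_v\in\ell$. So $T_z\cL(U)$ has type II.

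Conversely, suppose that all tangent spaces of $\Sigma^{2k+1}$ have type II. Then $\tau|_\Sigma$ has constant rank $2k$. So $\Sigma$ is covered by open sets $U'\times I$, with $I$ an interval, on which $\tau$ is the projection to an embedded submanifold $U'\subset Q$. Let $v$ be a unit vector field along $I$, and put $i=J_v$. At a point over $u\in U'$, the endomorphism $i$ preserves $T_uU'$, and each $j\perp i$ maps $T_uU'$ into its normal space. Thus $\pm i$ are the only points of $Z_u$ that preserve $T_uU'$. It follows that $i$ is constant along $I$, and so defines a section of $Z|_{U'}$.

The function $\langle z,i(\tau(z))\rangle$ vanishes on $U'\times I$. The horizontal lift of any $X\in T_uU'$ is tangent to $\Sigma$, and differentiating along it gives $\langle z,\nabla_Xi\rangle=0$. This holds for all $z$ in an arc of the great circle orthogonal to $i(u)$. Since also $\langle i,\nabla_Xi\rangle=0$, we get $\nabla_Xi=0$. So $U'$ is totally-complex, and $U'\times I$ maps into $\cL(U')$.

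By Lemma \ref{lem:glue}, the pieces $U'$ glue to a totally-complex submanifold $U$, with $\Sigma\to U$ surjective. The induced map $\Sigma\to\cL(U)$ is an immersion between connected manifolds of equal dimension. This gives the remaining claims.

(b) The tangent spaces of $Z(N)$ clearly have type III. Conversely, if those of $\Sigma$ do, then $\tau|_\Sigma$ has constant rank and its local images are quaternionic. They are totally geodesic, hence analytic, and we conclude by Lemma \ref{lem:glue} as before.
\end{proof}

\section{$3$-folds in Quaternionic-K\"ahler Manifolds}\label{sec:QK}

We now study the projections to $Q$ of submanifolds with tangent spaces of type IV. Throughout this section, $X^3$ is a submanifold of $Q$ such that each $T_xX$ lies in a quaternionic line $\Lambda_x\subset T_xQ$. These lines form a smooth subbundle $\Lambda\subset TQ|_X$. If $\nu\in\Lambda_x$ is a unit normal to $T_xX$ and $(j_1,j_2,j_3)$ is an admissible frame, then
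\[
T_xX=\spn(j_1\nu,j_2\nu,j_3\nu).
\]

\begin{lem}\label{lem:parallel}
The subbundle $\Lambda\subset TQ|_X$ is parallel.
\end{lem}

\begin{proof}
For $u\in TX$ and a section $w$ of $\Lambda$, let $B(u,w)$ be the $\Lambda^\perp$-component of $\nabla_uw$. This is a tensor, and it is symmetric on $TX\times TX$. Since $E$ is parallel and preserves both $\Lambda$ and $\Lambda^\perp$, we have $B(u,jw)=jB(u,w)$ for $j\in E$.

Put $b_a=B(j_a\nu,\nu)$. The symmetry of $B$ gives $j_cb_a=j_ab_c$ for all $a,c$. The pairs $(1,2)$ and $(1,3)$ yield $b_2=-j_3b_1$ and $b_3=j_2b_1$. The pair $(2,3)$ then yields
\[
b_1=j_3b_2=j_2b_3=-b_1 .
\]
So all $b_a$ vanish, and hence $B=0$.
\end{proof}

We will use Alekseevsky's decomposition $R=R_0+R_1$ of the curvature of $Q$; see \cite{Alekseevsky,Salamon}. Here $R_0$ is the curvature tensor of $\HP^n$, written in terms of $g_Q$ and $E$. It is parallel, preserves every quaternionic subspace, and has constant curvature $4$ on quaternionic lines. The remainder $R_1$ is an algebraic curvature tensor such that every $R_1(a,b)$ commutes with $E$. By pair symmetry,
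\begin{equation}\label{eq:R1}
R_1(ja,jb)=R_1(a,b)\qquad\text{for all }j\in Z .
\end{equation}
Since $E$ is parallel, every covariant derivative of $R_1$ has the same symmetry in $(a,b)$.

\begin{thm}\label{thm:curvature}
For all $k\geq0$, all $x\in X$, and all $v_1,\dots,v_k,a,b,c\in\Lambda_x$, we have
\[
(\nabla^k_{v_1,\dots,v_k}R)(a,b)c\in\Lambda_x .
\]
\end{thm}

\begin{proof}
For arguments in $\Lambda$, let $D_k(v_1,\dots,v_k;a,b)\colon\Lambda\to\Lambda^\perp$ be the normal component of $(\nabla^k_{v_1,\dots,v_k}R)(a,b)$. We must show that $D_k=0$. Since $R_0$ does not contribute, $D_k$ has the symmetry \eqref{eq:R1}. For example,
\[
D_k(\,\cdots;\nu,j_1\nu)=-D_k(\,\cdots;j_2\nu,j_3\nu).
\]
By this identity and its cyclic permutations, it suffices to treat $a,b\in TX$. For $k=0$, the claim then follows from Lemma \ref{lem:parallel}.

Let $k\geq1$, and suppose that $D_0,\dots,D_{k-1}$ vanish on $X$. Differentiating $D_{k-1}=0$ along $X$ and using Lemma \ref{lem:parallel}, we see that $D_k$ vanishes when the outermost direction $v_1$ is tangent to $X$.

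Next, we claim that $D_k$ is symmetric in $v_1,\dots,v_k$. By the Ricci identity, exchanging $v_l$ and $v_{l+1}$ changes $\nabla^kR$ by the $(l-1)$-st covariant derivative of $R\cdot\nabla^{k-l-1}R$, where $R$ acts as a derivation. By the Leibniz rule, this is a sum of terms in which a value of $\nabla^pR$ is substituted into an argument of $\nabla^qR$, with $p+q=k-2$. No traces occur. By the inductive hypothesis, each such term takes values in $\Lambda$ on arguments from $\Lambda$. This proves the claim.

Consequently, $D_k$ vanishes as soon as any one $v_l$ is tangent to $X$. It remains to consider $v_1=\dots=v_k=\nu$, with $a,b\in TX$. The second Bianchi identity, differentiated $k-1$ times, gives
\[
D_k(\nu,\dots,\nu,\nu;a,b)=-D_k(\nu,\dots,\nu,a;b,\nu)-D_k(\nu,\dots,\nu,b;\nu,a).
\]
Each term on the right has a derivative tangent to $X$, and so vanishes.
\end{proof}

\section{Classification of Invariant Submanifolds}\label{sec:class}

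We can now prove Theorems \ref{thm:main} and \ref{thm:all}. A calibrated $3$-fold may have tangent planes of both types II and IV, so its projection to $Q$ need not have constant rank. Analyticity lets us pass across the points where the rank drops.

\subsection{Calibrated $3$-folds}

The following lemma is a standard property of semi-calibrations.

\begin{lem}\label{lem:analytic}
Let $\Sigma$ be $\varphi_t$-calibrated, with mean curvature vector $\vec H$ for $g(t)$. For every normal vector $\nu$,
\begin{equation}\label{eq:H}
-g(t)(\vec H,\nu)\,\vol_\Sigma=(\iota_\nu d\varphi_t)|_\Sigma .
\end{equation}
In particular, $\Sigma$ is real analytic.
\end{lem}

\begin{proof}
Along a normal variation $\Sigma_s$ with velocity $\nu$, the form $\vol_{\Sigma_s}-\varphi_t|_{\Sigma_s}$ is pointwise non-negative and vanishes at $s=0$. So its derivative at $s=0$ is zero. Since the tangent planes are invariant, $(\iota_\nu\varphi_t)|_\Sigma=0$, and Cartan's formula gives \eqref{eq:H}.

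The right side of \eqref{eq:H} depends analytically on the point and the tangent plane. So, as a graph in analytic coordinates, $\Sigma$ solves an analytic quasilinear elliptic system with the same principal part as the minimal submanifold equation. Solutions of such systems are analytic \cite{Morrey}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\omega_\KE|_\Sigma=0$, then (a) follows from Corollary \ref{cor:planes} and Proposition \ref{prop:lifts}(a).

Otherwise, by Lemma \ref{lem:analytic}, the open set $\Sigma^\circ$ on which $\omega_\KE|_\Sigma\neq0$ is dense. Let $F=\tau|_\Sigma$. By Corollary \ref{cor:planes}, the image of $dF_x$ spans a quaternionic line $\Lambda_x$ at \emph{every} $x\in\Sigma$. These lines form a smooth subbundle $\Lambda\subset F^*TQ$, since locally $\Lambda$ is the quaternionic span of a nowhere-zero section $dF(u)$.

On $\Sigma^\circ$ the tangent planes have type IV, so $F$ is an immersion there. Lemma \ref{lem:parallel} and Theorem \ref{thm:curvature} show that, over $\Sigma^\circ$, the bundle $\Lambda$ is parallel and is preserved by all $\nabla^kR$. Both properties extend to $\Sigma$ by continuity. By Proposition \ref{prop:TG}, $F$ factors through a totally geodesic $4$-fold $N$ whose tangent bundle pulls back to $\Lambda$. Since $TN$ and $E$ are parallel along $N$, the submanifold $N$ is quaternionic. Thus $\Sigma$ lies in $Z(N)$, where it is $\omega(t)$-Lagrangian by Corollary \ref{cor:planes}.

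If $Q$ is complete, then $N$ can be chosen complete. It is oriented by $E$, and its curvature is the restriction of $R_0+R_1$. The first summand has constant curvature $4$. The second is an algebraic curvature tensor with values in the centralizer $\mathfrak{sp}(1)\subset\mathfrak{so}(4)$ of $E$, so it is Ricci-flat and half of its Weyl tensor vanishes. Thus $N$ is Einstein and half conformally flat, with positive scalar curvature. It is compact by Myers' theorem. By the theorem of Hitchin and Friedrich--Kurke \cite[Theorem 13.30]{Besse}, it is $S^4$ or $\CP^2$ with a standard metric.

For the converse, $\cL(U)$ has tangent planes $\spn(v,e,J_ve)$, and $\varphi_t(v,e,J_ve)=1$ for unit vectors $v$ and $e$. If $\Sigma$ is $\omega(t)$-Lagrangian in $Z(N)$, then $\im(\gamma)|_\Sigma=0$ by \eqref{eq:d}. So its tangent planes are special Lagrangian, and $\varphi_t|_\Sigma$ is a unit volume form.
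\end{proof}

\begin{rmk}\label{rmk:CK}
Case (b) occurs for every quaternionic $4$-fold $N$. Indeed, on $Z(N)$ the ideal generated by $\omega(t)$ and $\im(\gamma)$ is analytic and closed under $d$. At each point it is the special Lagrangian ideal of $\C^3$, whose integral elements of dimensions $0,1,2$ have polar spaces of codimensions $0,1,3$. By the Cartan--K\"ahler theorem, every calibrated plane in $TZ(N)$ is tangent to an infinite-dimensional family of calibrated $3$-folds. This applies to the type IV plane $\spn(e,\,f_2+J_3e,\,f_3-J_2e)$, where $e$ is a horizontal unit vector. Hence \emph{all calibrated $3$-folds in $Z$ are $\omega_\KE$-isotropic if and only if $Q$ contains no quaternionic $4$-fold.}
\end{rmk}

\subsection{Arbitrary Dimension}

\begin{proof}[Proof of Theorem \ref{thm:all}]
If $\Sigma$ is horizontal, then $\alpha_2=\alpha_3=0$ on $p_1^{-1}(\Sigma)$, and so $\kappa_2=\kappa_3=0$ there by \eqref{eq:structure}. Thus its tangent spaces have type I, and $d\leq2n$ because $\beta_2$ is non-degenerate on $\sH$. The other entries of the table are invariant by Proposition \ref{prop:lifts} and Theorem \ref{thm:main}.

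Conversely, let $\Sigma^d$ be invariant. By \eqref{eq:model}, the squared norm of $\varphi_t|_W$ is $0$ in type I, is $k$ in type II with $d=2k+1$, is $4m$ in type III with $d=4m+2$, and is $1$ in type IV. For fixed $d$, it therefore takes at most one nonzero value. Since $\Sigma$ is connected, either $\Sigma$ is horizontal or none of its tangent spaces has type I.

Assume the latter. If $d=3$, then $\Sigma$ is calibrated for the orientation $\varphi_t|_\Sigma$, and Theorem \ref{thm:main} applies. If $d>3$, then all tangent spaces have type II or all have type III, according to the parity of $d$, and Proposition \ref{prop:lifts} applies.
\end{proof}

\subsection{Applications}

We first show that, for the K\"ahler-Einstein metric, the isotropy hypothesis of \cite[Theorem 1.1]{AKM} is equivalent to minimality.

\begin{cor}\label{cor:minimal}
A $\varphi_t$-calibrated $3$-fold $\Sigma$ satisfies
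\[
|\vec H|=4\,|2t^{-2}-1|\,\big\|\omega_\sV|_\Sigma\big\| .
\]
Thus $\Sigma$ is always minimal if $t=\sqrt2$. If $t\neq\sqrt2$, then $\Sigma$ is minimal if and only if it is an open part of some $\cL(U)$.
\end{cor}

\begin{proof}
Let $T_z\Sigma\subset\Lambda\oplus\sV$. If $\nu\perp\Lambda\oplus\sV$, then $(\iota_\nu d\varphi_t)|_\Sigma=0$ by \eqref{eq:d}. On $\Lambda\oplus\sV$ we have $\xi=2\omega_\sH^2$, so that
\[
d\varphi_t=4t^2\,\omega_\sH\wedge(\omega_\sH-\omega_\sV)=4\big(\omega_\sH+(t^{-2}-1)\omega_\sV\big)\wedge\omega(t).
\]
The normal vectors in $\Lambda\oplus\sV$ are $J_-X$ with $X\in T_z\Sigma$. On $\Sigma$ we have $\omega(t)=0$ and $\omega_\sH=t^{-2}\omega_\sV$. Hence \eqref{eq:H} becomes
\[
g(t)(\vec H,J_-X)\,\vol_\Sigma=4(2t^{-2}-1)\,\omega_\sV|_\Sigma\wedge X^\flat .
\]
This gives the formula. The last claim follows from \eqref{eq:omegas} and Theorem \ref{thm:main}.
\end{proof}

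For $t=\sqrt2$, minimality is explained by a genuine calibration.

\begin{prop}
The closed $4$-form $\psi=\frac14d(r^4\varphi_{\sqrt2})$ is a calibration on the metric cone over $(Z,g_\NK)$. It calibrates the cone over every $\varphi_{\sqrt2}$-calibrated $3$-fold.
\end{prop}

\begin{proof}
By homogeneity we may take $r=1$. Put $(e^0,e^2,e^3)=(dr,\mu_2,\mu_3)$. By \eqref{eq:d} and \eqref{eq:model},
\[
\psi=\psi_0+\tfrac14(\beta_2^2+\beta_3^2),\qquad\psi_0=-e^{23}\wedge\beta_1+e^{02}\wedge\beta_2+e^{03}\wedge\beta_3 .
\]
Regard the tangent space as the hyperplane $e^1=0$ in $\HH\oplus\sH$, with hyperk\"ahler triple $\omega_1=e^{01}+e^{23}+\beta_1$ and its cyclic permutations. By Bryant--Harvey \cite{BH}, the forms $\Phi_a=\frac12\sum_b\omega_b^2-\omega_a^2$ have comass one. Let $\rho_1$ be the identity, and for $a=2,3$ let $\rho_a$ be the reflection changing the sign of $e^a$. On the hyperplane,
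\[
\rho_a^*\Phi_a=\psi_0+\tfrac12\textstyle\sum_b\beta_b^2-\beta_a^2 .
\]
So $\psi=\frac12\rho_1^*\Phi_1+\frac14\rho_2^*\Phi_2+\frac14\rho_3^*\Phi_3$ has comass at most one. Since $\iota_{\partial_r}\psi=\varphi_{\sqrt2}$, the result follows.
\end{proof}

Next we consider Lagrangians. For $t=\sqrt2$ and compact embedded $\Sigma$, the following statement is the combination of \cite[Theorem B]{SS} and \cite[Theorem 1.2]{AKM}.

\begin{cor}
If $n\geq2$, then every $\omega(t)$-Lagrangian $\Sigma$ in $Z$ is an open part of $\cL(U)$ for a totally-complex $U^{2n}$.
\end{cor}

\begin{proof}
By \eqref{eq:d}, $\im(\gamma)|_\Sigma=0$. So $\re(\gamma)(X,Y,J_-Y')=-\im(\gamma)(X,Y,Y')=0$ for tangent vectors $X,Y,Y'$. As $J_-T\Sigma$ is the normal bundle, $\Sigma$ is invariant. Only type II of Theorem \ref{thm:all} allows $d=2n+1\geq5$.
\end{proof}

Finally, recall that a submanifold of the hyperk\"ahler cone is \emph{complex isotropic} for $I_\theta=\cos(\theta)I_2+\sin(\theta)I_3$ if it is $I_\theta$-complex and is isotropic for the K\"ahler forms of $I_1$ and $I_{\theta+\pi/2}$. Its link, if it is a cone, is $\alpha_1$-isotropic. The equivalence of (i) and (iii) below is proved in \cite[Theorem 6.1]{AKM} when $L$ is compact and $p_1(L)$ is embedded.

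\begin{cor}\label{cor:cones}
Let $L$ be a submanifold of $M$ with $\alpha_1|_L=0$ and $\dim L\geq3$. Regard $L$ also as a submanifold of $Z$, via the immersion $p_1|_L$. The following are equivalent:
\begin{enumerate}[(i)]
\item The cone over $L$ is $I_\theta$-complex isotropic for some constant $\theta$.
\item In $Z$, the submanifold $L$ is $\times_t$-invariant and not horizontal.
\item In $Z$, the submanifold $L$ is an open part of $\cL(U)$ for a totally-complex $U$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $2p_1^*\omega_\KE=d\alpha_1$ vanishes on $L$, types III and IV are excluded. So (ii)$\iff$(iii) follows from Theorem \ref{thm:all}.

Put $j_\theta=\cos(\theta)j_2+\sin(\theta)j_3$. Condition (i) says that $TL=\R(\cos(\theta)A_2+\sin(\theta)A_3)\oplus K$, where $K\subset\bigcap\ker\alpha_a$ is $j_\theta$-invariant and $jK\perp K$ for $j\perp j_\theta$. Such spaces project to type II subspaces, so (i) implies (ii).

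Assume (iii). Along $L$, a local unit section of $\ell$ is $j_\theta$ for some function $\theta$. By \eqref{eq:nablaj} and $\alpha_1|_L=0$,
\[
0=\nabla j_\theta=d\theta\otimes j_{\theta+\pi/2}+2(\cos(\theta)\alpha_3-\sin(\theta)\alpha_2)\otimes j_1 .
\]
Thus $\theta$, which is well defined modulo $\pi$, is constant. Lifting $T\cL(U)$ to $\ker\alpha_1$ gives the above description of $TL$, and (i) follows.
\end{proof}

\section{Calibrated Cycles}\label{sec:cycles}

An integral $3$-current is \emph{$\varphi_t$-calibrated} if almost all of its oriented tangent planes are. In this section we prove Theorem \ref{thm:cycles}, using three known results.
\begin{itemize}
\item The singular set of an $m$-dimensional integral cycle calibrated by a smooth semi-calibration has Hausdorff dimension at most $m-2$. This is due to Spolaor \cite{Spolaor}.
\item Such a cycle has generalized mean curvature bounded in terms of the exterior derivative of the form, so Allard's monotonicity formula applies; see \cite{Spolaor}. Consequently, a calibrated $3$-cycle $T$ with compact support satisfies $\|T\|(B_r)\leq Cr^3$ for all balls $B_r$. Moreover, the nonzero calibrated cycles supported in a fixed compact set have mass bounded below by a positive constant.
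\item A closed, locally rectifiable current in a complex manifold whose tangent planes are almost all complex and positively oriented is a positive holomorphic chain. This is due to King \cite{King}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:cycles}]
The set $\Sing(T)$ is compact and has dimension at most $1$. Given $\varepsilon>0$, cover it by finitely many open balls $B_{r_l}$ centered on it, with $\sum r_l^2<\varepsilon$. For each $l$, take an $r_l^{-1}$-Lipschitz function $Z\to[0,1]$ that is $0$ on $B_{r_l}$ and $1$ outside $B_{2r_l}$. Let $\chi_\varepsilon$ be the minimum of these functions. Then
\begin{equation}\label{eq:cutoff}
\int|d\chi_\varepsilon|\,d\|T\|\leq8C\varepsilon,\qquad\chi_\varepsilon\to1\text{ pointwise off }\Sing(T)\text{ as }\varepsilon\to0 .
\end{equation}

Let $\Sigma$ be a component of the regular set. It is an embedded calibrated $3$-fold of finite volume, on which $T$ has constant multiplicity and $\chi_\varepsilon$ has compact support. For any smooth $2$-form $\eta$, Stokes' theorem and \eqref{eq:cutoff} give
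\begin{equation}\label{eq:Stokes}
\int_\Sigma d\eta=\lim_{\varepsilon\to0}\int_\Sigma\chi_\varepsilon\,d\eta=-\lim_{\varepsilon\to0}\int_\Sigma d\chi_\varepsilon\wedge\eta=0 .
\end{equation}
So $\LB\Sigma\RB$ is a calibrated cycle. By the lower mass bound, there are finitely many components. Since $\Sing(T)$ carries no mass, $T=\sum m_a\LB\Sigma_a\RB$.

If $\Sigma$ is not $\omega_\KE$-isotropic, then Theorem \ref{thm:main} gives (b). Suppose that it is isotropic, and define
\[
\widehat\Sigma=\{(j_1,j_2,j_3)\in M\colon j_1\in\Sigma,\ \ j_3\text{ preserves }\tau_*T_{j_1}\Sigma\}.
\]
By Theorem \ref{thm:main}(a), $\Sigma$ is an open part of some $\cL(U)$, and the condition on $j_3$ says that $j_3\in\ell$. Thus $p_1\colon\widehat\Sigma\to\Sigma$ is a double cover, possibly disconnected. Since $\ell$ is parallel, $\nabla j_3=0$ on $\widehat\Sigma$, which means that $\alpha_1=\alpha_2=0$ there. Hence
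\begin{equation}\label{eq:hat}
T\widehat\Sigma=\R A_3\oplus K,\qquad K\subset\textstyle\bigcap\ker\alpha_a\text{ a $j_3$-invariant $2$-plane}.
\end{equation}
So $\R^+\times\widehat\Sigma$ is an $I_3$-complex surface. Since $p_1^*\re(\gamma)=\alpha_3\wedge\kappa_3$ on $\widehat\Sigma$, its complex orientation is the one induced from $\Sigma$.

Because $\alpha_1$ vanishes on $\widehat\Sigma$, the double cover is a local isometry from $g_M$ to $g(1)$. So $\widehat\Sigma$ has finite volume, and the functions $\chi_\varepsilon\circ p_1$ satisfy an estimate like \eqref{eq:cutoff} on $\widehat\Sigma$. Repeating \eqref{eq:Stokes}, we find that $\LB\widehat\Sigma\RB$ is a cycle in $M$. Let $Y\subset M$ be the closure of $\widehat\Sigma$, which is compact. By King's theorem, $\R^+\times Y$ is an $I_3$-complex analytic set of pure dimension $2$.

The map $\R^+\times M\to Z$ induced by $p_3$ is a holomorphic principal $\C^*$-bundle for $I_3$ and $J_\KE$, with action generated by $r\partial_r$ and $A_3$. If $\R^+\times Y$ meets a fiber, then it contains a ray in that fiber, and hence the whole fiber. Therefore $Y=p_3^{-1}(S)$ for a compact complex curve $S\subset Z$. The set $\widehat\Sigma=Y\setminus p_1^{-1}(\Sing(T))$ is open and dense in $Y$, and $\nabla j_3=0$ on it. So $S$ is horizontal at its smooth points. Finally, the closure of $\Sigma$ is
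\[
p_1(Y)=p_1(p_3^{-1}(S))=\cE(S),
\]
which is (a).

Conversely, let $S$ be a compact horizontal complex curve. Pulling back the circle bundle $p_3$ to the normalization of $S$ gives a closed oriented $3$-manifold mapping to $M$. Away from finitely many circles, this map is an immersion with tangent spaces as in \eqref{eq:hat}, and $p_1$ sends these to calibrated planes of type II. Its pushforward by $p_1$ is therefore a calibrated cycle with support $\cE(S)$.
\end{proof}

\section{Isotropic Submanifolds}\label{sec:isotropic}

We conclude with the proof of Theorem \ref{thm:threshold}. Here no invariance under the cross product is assumed.

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
(a) Let $\Sigma^d$ be $\omega(t)$-isotropic, and suppose that $\omega_\KE$ is nonzero on $W=T_z\Sigma$. By \eqref{eq:omegas}, $\omega_\sV|_W\neq0$. So $W$ projects onto $\sV$, and $K=W\cap\sH$ has dimension $d-2$. Choose $w_2,w_3\in W$ with vertical parts $f_2,f_3$. For $X,Y\in K$, equation \eqref{eq:model} gives
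\begin{gather*}
\beta_1(X,Y)=\omega(t)(X,Y),\\
\beta_2(X,Y)=-t^2\im(\gamma)(w_3,X,Y),\qquad\beta_3(X,Y)=t^2\im(\gamma)(w_2,X,Y).
\end{gather*}
All three vanish, because $\im(\gamma)|_\Sigma=0$ by \eqref{eq:d}. Thus $K,J_1K,J_2K,J_3K$ are mutually orthogonal subspaces of $\sH$, and so $d-2\leq n$.

(b) For $Q=\HP^n$, the unit sphere in $\HH^{n+1}$ double covers $M$, and on it
\[
\alpha_1i+\alpha_2j+\alpha_3k=-\textstyle\sum_l\bar x_l\,dx_l .
\]
The twistor space $\CP^{2n+1}$ is the quotient of the sphere by right multiplication by unit complex numbers. Put $c=(1+t^2)^{-1/2}$ and $s=tc$. Using $S^{d-3}\subset\R^{d-2}\subset\R^n\subset\HH^n$, define
\[
G\colon S^{d-3}\times\mathrm{Sp}(1)\to S^{4n+3},\qquad G(y,q)=(c,\,s\,yq).
\]
In an affine chart, the induced map to $\CP^{2n+1}$ is $(y,q)\mapsto(0,t\,yq)\in\C\oplus\HH^n$. It therefore embeds $(S^{d-3}\times\mathrm{Sp}(1))/\{\pm1\}$ as a compact connected $d$-fold $\Sigma$.

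Write $-\bar q\,dq=\eta_1i+\eta_2j+\eta_3k$, so that $d\eta_1=2\eta_2\wedge\eta_3$. Since $y$ is real and $y\cdot dy=0$, we have $G^*\alpha_a=s^2\eta_a$. Hence $\omega_\KE$ pulls back to $\frac12G^*d\alpha_1=s^2\eta_2\wedge\eta_3$, which is nowhere zero, while $\omega_\sV$ pulls back to $s^4\eta_2\wedge\eta_3$. By \eqref{eq:omegas}, $\omega(t)$ pulls back to
\[
s^2\big(t^2-(1+t^2)s^2\big)\,\eta_2\wedge\eta_3=0 .\qedhere
\]
\end{proof}

\begin{rmk}
For $d=3$, this construction gives a compact instance of Theorem \ref{thm:main}(b) for every $t$. When $t=\sqrt2$, it is the homogeneous Berger sphere in $\CP^3$ that appears in \cite{Aslan}. When $t=1$, it is a compact $\re(\gamma)$-calibrated $3$-fold for the Fubini--Study metric, and it is not minimal by Corollary \ref{cor:minimal}.
\end{rmk}

\appendix
\section{Appendix}\label{app}

Here $Q$ denotes any real analytic Riemannian manifold. The arguments are classical. We include them because we need them for maps of non-constant rank.

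\subsection{Gluing Analytic Germs}

Let $\mathcal G_m$ be the set of germs $(Y,q)$ of embedded analytic $m$-folds $Y\subset Q$ at points $q\in Y$. The maps $q\mapsto(Y,q)$ are charts for an analytic $m$-manifold structure on $\mathcal G_m$, which is Hausdorff by the identity theorem. The projection $\mathcal G_m\to Q$ is an immersion. Each component of $\mathcal G_m$ carries the induced Riemannian metric, and so is second countable.

\begin{lem}\label{lem:glue}
Let $F\colon\Sigma\to Q$ be smooth, with $\Sigma$ connected. Suppose that $\Sigma$ is covered by nonempty open sets $\Sigma_\lambda$ such that $F(\Sigma_\lambda)$ lies in a connected embedded analytic $m$-fold $Y_\lambda$. Suppose also that $Y_\lambda$ and $Y_\mu$ have the same germ at $F(x)$ whenever $x\in\Sigma_\lambda\cap\Sigma_\mu$. Then $F$ factors through a connected immersed $m$-fold $Y$ that is covered by open copies of the $Y_\lambda$.
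\end{lem}

\begin{proof}
Let $Y\subset\mathcal G_m$ be the union of the charts defined by the $Y_\lambda$. The map $x\mapsto(Y_\lambda,F(x))$, for $x\in\Sigma_\lambda$, is well defined and smooth. Its image is connected and meets each of these charts, so $Y$ is connected.
\end{proof}

\subsection{Totally Geodesic Submanifolds}

Call $\Lambda\subset T_qQ$ \emph{strongly curvature-invariant} if every $\nabla^kR$, for $k\geq0$, takes values in $\Lambda$ on arguments from $\Lambda$. By a theorem of \'E.~Cartan \cite[\S10.3]{BCO}, this holds if and only if $\Lambda$ is tangent to a totally geodesic submanifold. The germ of that submanifold is the germ of $\exp_q(\Lambda)$, so it is unique and analytic. The completeness assertion below goes back to Hermann \cite{Hermann}.

\begin{prop}\label{prop:TG}
Let $F\colon\Sigma\to Q$ be smooth, with $\Sigma$ connected. Let $\Lambda\subset F^*TQ$ be a parallel rank $m$ subbundle that contains the image of $dF$ and has strongly curvature-invariant fibers. Then $F$ factors through a connected immersed totally geodesic $m$-fold $N$ whose tangent bundle pulls back to $\Lambda$. If $Q$ is complete, then $N$ may be taken complete.
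\end{prop}

\begin{proof}
Fix $x\in\Sigma$, and let $N_x$ be a small totally geodesic disk tangent to $\Lambda_x$. Let $c$ be the image under $F$ of a short curve starting at $x$, and let $(e_l)$ be a parallel orthonormal frame of $\Lambda$ along that curve. Then, for some functions $a_l(s)$,
\[
c'=\textstyle\sum a_le_l,\qquad\nabla_se_l=0 .
\]
With the $a_l$ fixed, this system of ordinary differential equations can be solved in $N_x$ with the same initial data. Since $N_x$ is totally geodesic, that solution also solves the system in $Q$. By uniqueness, $c$ lies in $N_x$, and $\Lambda=TN_x$ along it.

Thus $F$ maps a neighborhood of $x$ into $N_x$. For $y$ in this neighborhood, the germ of $N_x$ at $F(y)$ is the unique totally geodesic germ tangent to $\Lambda_y$. So Lemma \ref{lem:glue} applies. Let $N$ be the component of $\mathcal G_m$ that contains the image of $\Sigma$. Its second fundamental form is analytic and vanishes on an open set, so $N$ is totally geodesic.

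Now suppose that $Q$ is complete. Extend a geodesic segment of $N$ to a geodesic $c\colon\R\to Q$, and let $\Lambda_s$ be the parallel translate along $c$ of the initial tangent space of $N$. Strong curvature-invariance of $\Lambda_s$ amounts to the vanishing of analytic functions of $s$. It holds for small $s$, and therefore for all $s$. The totally geodesic germs tangent to the $\Lambda_s$ form a geodesic of $N$ defined on all of $\R$. Hence $N$ is complete.
\end{proof}

\end{document}
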